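\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LP}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Reparameterization Makes the Min-Sum Algorithm\\ Convergent and Correct on Every Factor Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The min-sum (max-product) algorithm is the basic message-passing heuristic for MAP estimation. Its convergence has been established only for special models. The provably convergent alternatives for general models replace its fixed-point equations by those of a convex relaxation.

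We show that the equations need not be changed. On every factor graph with finite state spaces, the standard, undamped min-sum algorithm reaches a fixed point in finitely many steps, under any schedule, if it is started at a maximizer of the linear programming lower bound. From a slightly modified start, a linear number of iterations suffices. The resulting estimate is optimal whenever it has no ties, and it has no ties whenever the relaxation has a unique optimum that is integral. It follows that an exact min-sum fixed point can be computed in strongly polynomial time, and that a parameter-free distributed algorithm converges to one at a geometric rate. Exact fixed points of the reweighted, or splitting, algorithm can also be computed in polynomial time, for arbitrary positive factor weights.

We then determine when fixed points without ties can be found efficiently. For pairwise models of maximum degree $\Delta\geq3$ and edge weight $c$, deciding whether one exists takes polynomial time if $c\leq 2/\Delta$ and is NP-complete for every $c>2/\Delta$.
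\end{abstract}

\begin{IEEEkeywords}
Graphical models, Max-product algorithm, Convergence, Linear programming relaxation, Graph covers
\end{IEEEkeywords}

\section{Introduction}

The max-product algorithm computes a maximum a posteriori (MAP) assignment of a tree-structured graphical model by passing messages along its edges \cite{pearl}. Its additive form is called the min-sum algorithm. The same updates are widely used on graphs with cycles, where they may oscillate and where their fixed points need only be locally optimal \cite{wf}. A fixed point always exists by Brouwer's theorem \cite{wjw04}, but that argument gives no efficient way to reach one.

Convergence is known for special classes of models. These include matchings \cite{bss}, network flows \cite{gsw}, certain convex quadratics \cite{mvr}, and a class of linear programs in which each variable meets at most two factors \cite{parkshin}. For pairwise binary submodular models, Tarlow, Givoni, Zemel, and Frey \cite{tarlow} imitate an augmenting path algorithm by scheduling and damping, and show that the standard updates then converge to an optimal fixed point. In general, a fixed point can be wrong even when the linear programming relaxation, the MAP LP, is tight \cite{ssw}.

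For general models, the usual remedy has been to change the equations. This leads to tree-reweighted max-product \cite{wjw05}, its sequential version \cite{kol}, MPLP \cite{mplp}, and max-sum diffusion \cite{werner07}, whose iterates converge by a theorem of Vor\'a\v{c}ek and Werner \cite{vw}. Ruozzi and Tatikonda \cite{rt} placed such methods and the min-sum algorithm in a common framework, the splitting algorithm. They identified weights that make it convergent and correct, and they used graph covers to explain how restrictive those guarantees are. The weights of the min-sum algorithm itself generally lie outside that range.

For the sum-product algorithm, there are convergent methods that keep the original equations \cite{yuille,heskes}, and Shin \cite{shin} approximates a fixed point in polynomial time on sparse models with bounded potentials. These results require positive temperature. Werner \cite{werner11} proposed a zero-temperature version of the method of \cite{heskes} and conjectured that it converges. We know of no earlier message-passing scheme that has been proved to converge to a min-sum fixed point on every model, and of no published polynomial-time algorithm for computing one.

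This work supplies both. There are three main results.
\begin{itemize}
\item The standard min-sum algorithm converges in finitely many steps from every maximizer of the lower bound dual to the MAP LP. It also converges from every fixed point of max-sum diffusion and, after rescaling, of tree-reweighted max-product. If a primal solution is used as well, $2\sum_i(|\X_i|-1)$ iterations suffice, where $\X_i$ is the state space of variable $i$. This run returns the MAP assignment whenever the MAP LP has a unique optimum that is integral.

\item An exact min-sum fixed point can be computed in strongly polynomial time. A distributed algorithm with no tunable parameters converges to one geometrically on every model. Exact fixed points of the splitting algorithm can be computed in polynomial time for all positive factor weights, convex or not.

\item With a uniform edge weight $c$ on graphs of maximum degree $\Delta$, deciding whether some fixed point has no ties is polynomial for $c\le 2/\Delta$ and NP-complete for $c>2/\Delta$. The problem thus becomes hard exactly where the guarantee of correctness is lost. The hard range includes the min-sum algorithm for every $\Delta\ge3$.
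\end{itemize}

Section \ref{sec:prev} fixes notation and recalls the facts that we need. Section \ref{sec:conv} proves convergence, and Section \ref{sec:opt} proves correctness. Section \ref{sec:alg} gives the distributed algorithm and compares it with earlier ones. Section \ref{sec:split} treats general weights, Section \ref{sec:lvg} proves the complexity threshold, and Section \ref{sec:conc} concludes.

\section{Previous Work}\label{sec:prev}

We wish to minimize a function that factorizes over $G=(V,\A)$ as
\[
f(x)=\sum_{i\in V}\phi_i(x_i)+\sum_{\alpha\in\A}\psi_\alpha(x_\alpha).
\]
Except in Section \ref{sec:other}, each state space $\X_i$ is finite and each potential is a table of real numbers. Let $\X_\alpha=\prod_{i\in\alpha}\X_i$, let $\partial i$ be the set of factors containing $i$, and assume that $d_i=|\partial i|\geq1$.

The letter $\nu$ denotes a node of either kind, and a pair $(\nu,x_\nu)$ is called an \emph{entry}. We regard $\theta=(\phi,\psi)$ as a vector indexed by entries. A \emph{family} $S$ consists of a set $S_\nu\subseteq\X_\nu$ for each node, and $\one_{\bar S}$ is the indicator vector of the entries outside $S$. The families $\argmin\theta$ and $\supp\mu$ are defined node by node.

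\begin{definition}
A family $S$ is \textbf{arc consistent} if its sets are nonempty and, for all $\alpha$ and $i\in\alpha$, the projection of $S_\alpha$ onto coordinate $i$ is $S_i$.
\end{definition}

See \cite{werner07,cooper} for the role of this notion in MAP estimation.

\subsection{The Min-Sum Algorithm}

We keep track of the factor-to-variable messages $m=(m_{\alpha\to i})$ only. One synchronous iteration replaces $m$ by $T(m)$, where
\[
T(m)_{\alpha\to i}(x_i)=\min_{x_{\alpha\setminus i}}\Big[\psi_\alpha(x_\alpha)+\sum_{k\in\alpha\setminus i}\Big(\phi_k(x_k)+\sum_{\beta\in\partial k\setminus\alpha}m_{\beta\to k}(x_k)\Big)\Big].
\]
More generally, a \emph{schedule} replaces, at each step, some of the messages by the corresponding components of $T(m)$, and it updates each message infinitely often. A \emph{round} is a stretch of steps in which every message is updated. As usual, fixed points and convergence are understood up to an additive constant in each message.

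The messages define a \emph{reparameterization} $\theta^m$ and a vector of \emph{beliefs} $b$ by
\begin{equation}\label{eq:bel}
\theta^m_i=\phi_i+\sum_{\alpha\in\partial i}m_{\alpha\to i},\qquad
\theta^m_\alpha=\psi_\alpha-\sum_{k\in\alpha}m_{\alpha\to k},\qquad
b_i=\theta^m_i,\qquad b_\alpha=\theta^m_\alpha+\sum_{k\in\alpha}\theta^m_k .
\end{equation}
Running the algorithm on $\theta$ from $m$ produces the same beliefs as running it on $\theta^m$ from zero messages. The update can be written as
\begin{equation}\label{eq:upd}
m_{\alpha\to i}\leftarrow m_{\alpha\to i}+\min_{x_{\alpha\setminus i}}\,[\,b_\alpha-b_i\,].
\end{equation}
Hence $m$ is a fixed point if and only if $b$ is \emph{min-consistent}, meaning that $\min_{x_{\alpha\setminus i}}b_\alpha-b_i$ is constant for all $\alpha$ and $i\in\alpha$. In that case $\argmin b$ is arc consistent. The beliefs are \emph{locally decodable} to $x^*$ if each $b_i$ is minimized only at $x_i^*$.

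\subsection{The Splitting Algorithm}

The splitting algorithm of \cite{rt} has nonzero weights $c_i$ and $c_\alpha$. Once its variable-to-factor messages are eliminated, it performs the update \eqref{eq:upd} with the beliefs
\begin{equation}\label{eq:cbel}
b_i=\frac{\phi_i}{c_i}+\sum_{\alpha\in\partial i}c_\alpha m_{\alpha\to i},\qquad
b_\alpha=\frac{\psi_\alpha}{c_\alpha}+\sum_{k\in\alpha}c_k\,(b_k-m_{\alpha\to k}).
\end{equation}
Its fixed points are again the messages whose beliefs are min-consistent. Unit weights give the min-sum algorithm. Tree-reweighted max-product has $c_i=1$ and $0<c_\alpha\le1$.

\subsection{The MAP LP and Graph Covers}

Let $\LP$ be the polytope of vectors $\mu$ such that each $\mu_\nu$ is a probability distribution on $\X_\nu$ and $\mu_i$ is the marginal of $\mu_\alpha$ whenever $i\in\alpha$. The MAP LP minimizes $\ip{\theta}{\mu}$ over $\LP$. We identify assignments with the integral points of $\LP$. For $\mu\in\LP$, the family $\supp\mu$ is arc consistent, and $\ip{\theta^m}{\mu}=\ip{\theta}{\mu}$ for every $m$. This gives the lower bound
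\[
LB(m)=\sum_\nu\min\theta^m_\nu .
\]
Let $S^*$ be the union of the supports of all optimal solutions. By convexity, it is the support of one of them. We use three known facts.
\begin{itemize}
\item \emph{Duality} \cite{schrijver,werner07}. The maximum of $LB$ is attained and equals the value of the MAP LP. A point $\mu\in\LP$ and a vector $m$ are both optimal if and only if $\supp\mu\subseteq\argmin\theta^m$.
\item \emph{Strict complementarity} \cite{schrijver}. Some maximizer of $LB$ satisfies $\argmin\theta^m=S^*$.
\item \emph{Graph covers} \cite{vk}, \cite[Sec.~VII-B]{rt}. The rational points of $\LP$ are the vectors of empirical frequencies of assignments on finite covers of $G$. An assignment on an $\eta$-cover with frequencies $\mu$ has cost $\eta\ip{\theta}{\mu}$.
\end{itemize}
Thus $S^*$ consists of the entries used by those assignments on finite covers that have the least cost per copy of $G$.

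\section{Reparameterizations and Convergence}\label{sec:conv}

The map $T$ is monotone. This does not give convergence by itself, because the unnormalized messages drift and the usual normalization destroys monotonicity. We will see that, from suitable starting points, a single choice of normalizing constants works for all time.

\subsection{A Convergence Criterion}

\begin{definition}
An arc-consistent family $S$ is a \textbf{witness} for $m$ if the beliefs \eqref{eq:bel} satisfy $S_\alpha\subseteq\argmin_{x_\alpha}[\,b_\alpha(x_\alpha)-b_i(x_i)\,]$ for all $\alpha$ and $i\in\alpha$.
\end{definition}

Every fixed point has the witness $\argmin b$. Now fix any $m$ with a witness $S$. Put
\[
r_{\alpha i}=b_\alpha-b_i-\min(b_\alpha-b_i).
\]
These functions are nonnegative and vanish on $S_\alpha$. Let $K_0$ be their largest value. Up to a constant in each message, $T(m+u)=m+R(u)$, where
\begin{equation}\label{eq:R}
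R(u)_{\alpha\to i}(x_i)=\min_{x_{\alpha\setminus i}}\Big[r_{\alpha i}(x_\alpha)+\sum_{k\in\alpha\setminus i}\ \sum_{\beta\in\partial k\setminus\alpha}u_{\beta\to k}(x_k)\Big].
\end{equation}
It therefore suffices to study the monotone map $R$. Define the message vector $\chi$ by $\chi_{\alpha\to i}(x_i)=\one[x_i\notin S_i]$. We say that $v$ \emph{vanishes on $S$} if $v_{\alpha\to i}(x_i)=0$ whenever $x_i\in S_i$.

\begin{lemma}\label{lem:box}
We have $R(0)\ge0$. If $v$ vanishes on $S$, then $R(v)\le K_0\chi$.
\end{lemma}
\begin{IEEEproof}
The first claim holds because $r\ge0$. For the second, choose $x_k\in S_k$ for every $k\in\alpha\setminus i$. The bracket in \eqref{eq:R} then equals $r_{\alpha i}(x_\alpha)\le K_0$. If $x_i\in S_i$, arc consistency lets us choose $x_\alpha\in S_\alpha$, and the bracket is zero.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Let $S$ be a witness for $m$, and let $D=\sum_i|\X_i\setminus S_i|$. There are vectors $0\le u^-\le u^+\le K_0\chi$ such that the following hold for every schedule.
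\begin{enumerate}
\item Started at $m$, the min-sum algorithm reaches the fixed point $m+u^-$ after finitely many rounds.
\item Started at $m+K\chi$ with any $K\ge K_0$, it reaches the fixed point $m+u^+$ after at most $2D$ rounds.
\end{enumerate}
Moreover, $u^+\ge v$ for every $v$ that vanishes on $S$ and satisfies $v\le R(v)$.
\end{theorem}
\begin{IEEEproof}
Consider the synchronous schedule first. By Lemma \ref{lem:box} and monotonicity, $R^t(0)$ is nondecreasing in $t$, $R^t(K\chi)$ is nonincreasing, and
\[
0\le R^t(0)\le R^t(K\chi)\le K_0\chi\qquad(t\ge1).
\]
Each component of $R^t(0)$ is a sum, with repetitions, of values of $r$. Only finitely many such sums are at most $K_0$. The sequence is therefore eventually constant, and we call its final value $u^-$.

Now let $u^t=R^t(K\chi)$. Say that $(\alpha,i,a)$ \emph{drops} at time $t$ if $u^t_{\alpha\to i}(a)<u^{t-1}_{\alpha\to i}(a)$. This requires $a\notin S_i$. We show that nothing drops after time $2D$.

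Suppose that $(\alpha,i,a)$ drops at time $s+1\ge2$, and let $x_\alpha$ attain the minimum that defines $R(u^s)_{\alpha\to i}(a)$. The bracket in \eqref{eq:R} at $x_\alpha$ is strictly smaller for $u^s$ than for $u^{s-1}$. Hence one of its terms $(\beta,k,x_k)$ dropped at time $s$.

Working backward from a drop at time $t$, we obtain triples $(\alpha_s,i_s,a_s)$ that drop at the times $s=1,\dots,t$. Put $y_s=u^s_{\alpha_s\to i_s}(a_s)$. For $s<t$, the construction gives $\alpha_{s+1}\in\partial i_s$ and $\alpha_{s+1}\ne\alpha_s$. Since all terms of the bracket are nonnegative, it also gives
\begin{equation}\label{eq:chain}
y_{s+1}\ge u^s_{\gamma\to i_s}(a_s)\qquad\text{for all }\gamma\in\partial i_s\setminus\alpha_{s+1}.
\end{equation}
Taking $\gamma=\alpha_s$ shows that $y_1\le\dots\le y_t$.

Suppose that $(i_s,a_s)=(i_{s'},a_{s'})=(i,a)$ with $s<s'$. Then $\alpha_{s'}=\alpha_{s+1}$, because otherwise \eqref{eq:chain} would give
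\[
y_{s'}\ge y_{s+1}\ge u^s_{\alpha_{s'}\to i}(a)\ge u^{s'-1}_{\alpha_{s'}\to i}(a)>y_{s'} .
\]
If the same pair occurred at three times $s<s'<s''$, we would get $\alpha_{s'}=\alpha_{s+1}=\alpha_{s''}=\alpha_{s'+1}$, which is impossible. Each of the $D$ possible pairs thus occurs at most twice, so $t\le2D$. Hence $u^+=u^{2D}$ is a fixed point of $R$.

If $v$ vanishes on $S$ and $v\le R(v)$, then $v\le K\chi$ by Lemma \ref{lem:box}, and so $v\le R^{2D}(v)\le u^+$. The limit for any one value of $K$ is such a vector $v$. Therefore $u^+$ does not depend on $K$.

Finally, take an arbitrary schedule. Suppose that $R^t(0)\le u\le u^-$ at the start of a round. By monotonicity, each component that is updated receives a value between the corresponding components of $R^{t+1}(0)$ and $u^-$. The bounds thus persist during the round, and $R^{t+1}(0)\le u\le u^-$ at its end. In the same way, the second run satisfies $u^+\le u\le R^t(K\chi)$ after $t$ rounds.
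\end{IEEEproof}

The backward chain is a variant of the usual argument that optimal paths, or optimal derivations \cite{knuth}, need not repeat a state.

\subsection{Starting Points}

Every model has messages with a witness, and the convex algorithms produce them.

\begin{theorem}\label{thm:start}
Each of the following vectors $m$ has a witness. Started at any of them, the min-sum algorithm therefore reaches a fixed point after finitely many rounds.
\begin{enumerate}
\item Any $m$ such that $\argmin\theta^m$ contains an arc-consistent family. Every such family is a witness. This case includes every maximizer of $LB$ and every fixed point of max-sum diffusion.
\item $m_{\alpha\to i}=c_\alpha m'_{\alpha\to i}$, where $m'$ is any fixed point of the splitting algorithm with $c_i=1$ and $0<c_\alpha\le1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
In the first case, every term of $b_\alpha-b_i=\theta^m_\alpha+\sum_{k\in\alpha\setminus i}\theta^m_k$ is minimized on the given family. For a maximizer of $LB$, duality lets us take the support of any optimal $\mu$. At a fixed point of max-sum diffusion, $\theta^m$ is by definition min-consistent, so we can take $\argmin\theta^m$.

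In the second case, let $b'$ be the beliefs \eqref{eq:cbel} of $m'$. Comparing \eqref{eq:bel} and \eqref{eq:cbel} gives $b_i=b'_i$ and
\[
b_\alpha-b_i=c_\alpha(b'_\alpha-b'_i)+(1-c_\alpha)\sum_{k\in\alpha\setminus i}b'_k .
\]
By min-consistency, every term is minimized on the arc-consistent family $\argmin b'$.
\end{IEEEproof}

The starting point may have to be exact. Consider a triangle of binary variables with $\phi=0$ and $\psi_{ij}=\one[x_i=x_j]$. A synchronous iteration moves each difference $m_{\alpha\to i}(1)-m_{\alpha\to i}(0)$ to the next edge, clips it to $[-1,1]$, and reverses its sign. The run converges only if all of these differences are initially zero.

\subsection{Hard Constraints and Continuous Variables}\label{sec:other}

Suppose that the $\psi_\alpha$ may take the value $+\infty$ and that $f$ is finite somewhere. Duality, applied after the infinite entries are deleted, gives a real-valued maximizer $m$ of $LB$ and a witness $S$. Take $K=\infty$, with $\infty\cdot0=0$. The map $R$ only adds and compares numbers in $[0,\infty]$, so the proof of the second part of Theorem \ref{thm:main} is unchanged. A fixed point, possibly infinite outside $S$, is reached within $2D$ rounds.

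Continuous variables can be handled without any convexity assumption.

\begin{theorem}\label{thm:compact}
Let each $\X_i$ be a compact metric space, and let the potentials be continuous. Then $LB$ has a maximizer among continuous messages. From any such maximizer, the synchronous min-sum algorithm converges uniformly to a fixed point.
\end{theorem}

The proof is in Appendix \ref{app:compact}.

\section{Lower Bounds and Optimality}\label{sec:opt}

We next describe the two limits. Let $b^-$ and $b^+$ be the beliefs of $m+u^-$ and $m+u^+$.

\begin{lemma}\label{lem:argmin}
Let $S\subseteq\argmin\theta^m$ be arc consistent. Then $S\subseteq\argmin b^\pm\subseteq\argmin\theta^m$. Moreover, $\argmin b^-$ is the largest arc-consistent family contained in $\argmin\theta^m$.
\end{lemma}
\begin{IEEEproof}
The beliefs of $m+u$ are
\[
\theta^m_i+\sum_{\alpha\in\partial i}u_{\alpha\to i}
\qquad\text{and}\qquad
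\theta^m_\alpha+\sum_{k\in\alpha}\Big(\theta^m_k+\sum_{\beta\in\partial k\setminus\alpha}u_{\beta\to k}\Big).
\]
For $u=u^\pm$, every summand is minimized on $S$. The minimizers of each sum are therefore the common minimizers of its summands, which gives both inclusions. The run from $m$ does not depend on the choice of $S$, so $\argmin b^-$ contains every arc-consistent family in $\argmin\theta^m$. It is itself arc consistent because $b^-$ is min-consistent.
\end{IEEEproof}

\begin{theorem}\label{thm:correct}
Let $m$ maximize $LB$, let $\mu$ solve the MAP LP, and use the witness $S=\supp\mu$.
\begin{enumerate}
\item If $b^-$ or $b^+$ is locally decodable to $x^*$, then $x^*$ minimizes $f$, and its lift is optimal on every finite cover of $G$.
\item If the MAP LP has a unique optimum and it is an assignment $x^*$, then $b^+$ is locally decodable to $x^*$.
\item If $\argmin\theta^m=S^*$, then $\argmin b^-=S^*$.
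\end{enumerate}
\end{theorem}
\begin{IEEEproof}
In the first part, Lemma \ref{lem:argmin} gives $S_i=\{x_i^*\}$ for all $i$. Hence $\mu=x^*$, and the claim follows from the correspondence between $\LP$ and graph covers. The third part is immediate from the same lemma.

For the second part, $S$ consists of the entries of $x^*$. By strict complementarity, there is an $m'$ such that each $\theta^{m'}_\nu$ is minimized only at $x^*_\nu$. Add constants to $m'$ so that $v=m'-m$ vanishes on $S$, and let $b'$ be the beliefs of $m'$. Subtract $v_{\alpha\to i}(x_i)$ from the bracket that defines $R(v)_{\alpha\to i}(x_i)$. The result is $b'_\alpha-b'_i$ plus a constant. It is minimized at $x^*_\alpha$, because $S$ is a witness for $m'$, and its value there is zero. Thus $v\le R(v)$, and Theorem \ref{thm:main} gives $u^+\ge v$. It follows that $b_i^+\ge\theta^{m'}_i$, with equality at $x_i^*$. So $b_i^+$ is minimized only at $x_i^*$.
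\end{IEEEproof}

\begin{corollary}\label{cor:poly}
For rational potentials, an exact fixed point of the min-sum algorithm with the first two properties of Theorem \ref{thm:correct} can be computed in strongly polynomial time. It suffices to solve the MAP LP and its dual and then to perform $2\sum_i(|\X_i|-1)$ min-sum iterations.
\end{corollary}
\begin{IEEEproof}
Tardos \cite{tardos} showed that a linear program can be solved, in polynomial space, with a number of arithmetic operations that is polynomial in the size of its constraint matrix alone. The matrices of the MAP LP and its dual have entries in $\{0,\pm1\}$. We then iterate $R$ from $K_0\chi$. All of the iterates are integer combinations of the values of $r$ and lie in $[0,K_0]$, so they have polynomial size.
\end{IEEEproof}

\section{Convergent Algorithms}\label{sec:alg}

\subsection{A Distributed Algorithm}

A distributed method finds a maximizer of $LB$ only in the limit, and the triangle above shows that the min-sum algorithm need not converge from a nearby point. We get around this by restarting the min-sum algorithm in stages. The error in the starting point will shrink much faster than the iterations of one stage can amplify it.

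The starting points come from the primal-dual method of Chambolle and Pock \cite{cp,pc}, which was applied to the MAP LP in \cite{schmidt}. Define
\[
(B\mu)_{\alpha\to i}(x_i)=\mu_i(x_i)-\sum_{x_{\alpha\setminus i}}\mu_\alpha(x_\alpha),\qquad
\tau_i=\frac1{3d_i},\qquad\tau_\alpha=\frac1{3|\alpha||\X_\alpha|}.
\]
Let $\Pi$ be the Euclidean projection onto the probability simplex. One step maps $(\mu,\lambda)$ to
\begin{equation}\label{eq:pd}
\mu_i'=\mu_i-\tau_i\theta^\lambda_i,\qquad
\mu_\alpha'=\Pi(\mu_\alpha-\tau_\alpha\theta^\lambda_\alpha),\qquad
\lambda'=\lambda+B(2\mu'-\mu).
\end{equation}

\begin{lemma}\label{lem:pd}
From any starting point, the iterates of \eqref{eq:pd} converge to a pair $(\mu^*,\lambda^*)$ such that $\mu^*$ solves the MAP LP and $\lambda^*$ maximizes $LB$. After $t$ steps, the error is at most $C\rho^t$ for some $C$ and some $\rho<1$.
\end{lemma}

Results of this kind are standard. Appendix \ref{app:pd} contains a proof for these step sizes.

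\begin{algorithm}[t]
\caption{Restarted Min-Sum Algorithm}\label{alg}
\begin{algorithmic}[1]
\STATE Initialize $\mu$ and $\lambda$ arbitrarily.
\FOR{$s=1,2,\ldots$}
\STATE Apply the step \eqref{eq:pd} to $(\mu,\lambda)$ a further $s$ times.
\STATE Set $m_{\alpha\to i}(x_i)=\lambda_{\alpha\to i}(x_i)+s\cdot\one[\mu_i(x_i)<1/s]$.
\STATE Perform $s$ synchronous min-sum iterations on $m$.
\STATE Normalize each message to have minimum zero, and output the result $m^{(s)}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

In Algorithm \ref{alg}, a node communicates only with its neighbors. It needs to know its own potential, its degree, and the stage number, but nothing about the rest of the model.

\begin{theorem}\label{thm:dist}
On every model, the outputs of Algorithm \ref{alg} converge to a fixed point of the min-sum algorithm, geometrically in the total number of steps. If the limiting beliefs are locally decodable to $x^*$, then $x^*$ minimizes $f$. If the MAP LP has a unique optimum and it is an assignment $x^*$, then the limit and all but finitely many outputs are locally decodable to $x^*$.
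\end{theorem}
\begin{IEEEproof}
Apply Theorem \ref{thm:main} to $\lambda^*$ with the witness $S=\supp\mu^*$. In stage $s$, the pair $(\mu,\lambda)$ is within $\epsilon_s=C\rho^{s(s+1)/2}$ of its limit in the maximum norm. For all large $s$, we therefore have $\mu_i(x_i)<1/s$ exactly when $x_i\notin S_i$. The min-sum iterations then start within $\epsilon_s$ of $\lambda^*+s\chi$. Once $s\ge\max(K_0,2D)$, the run from $\lambda^*+s\chi$ itself would end at $\lambda^*+u^+$, which does not depend on $s$.

The map $T$ is Lipschitz in the maximum norm with constant $L=\max_\alpha\sum_{k\in\alpha}d_k$. Hence $m^{(s)}$ is within $2L^s\epsilon_s$ of the normalization of $\lambda^*+u^+$. The first $s$ stages take $t=s(s+1)$ steps, and $L^s\epsilon_s=O(\rho^{t/3})$. The remaining claims follow from Theorem \ref{thm:correct}, since local decodability is an open condition.
\end{IEEEproof}

The constants in this rate depend on the model. We do not claim that Algorithm \ref{alg} runs in polynomial time.

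\subsection{Relationship to Other Algorithms}

\subsubsection{Augmenting paths max-product}
The idea of a reparameterization phase followed by standard min-sum iterations appears in \cite{tarlow}, for pairwise binary submodular models. There the first phase is a maximum flow computation, carried out by scheduling and damping. Theorems \ref{thm:main} and \ref{thm:start} show that the second phase needs no restriction on the potentials, the alphabet sizes, or the sizes of the factors. For quadratic functions, Moallemi and Van Roy \cite{mvr} likewise use a special initialization to obtain monotone behavior.

\subsubsection{The double-loop algorithm}
Werner's algorithm \cite{werner11} runs max-sum diffusion to convergence in each outer iteration. He conjectured that it converges to a min-sum fixed point. He also observed empirically that, from a uniform start, the minimizing entries do not change after the first outer iteration. We do not settle these statements for his iteration. However, Theorem \ref{thm:start} and Lemma \ref{lem:argmin} show that a single run of diffusion to its limit, followed by the ordinary min-sum algorithm, has both properties.

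\subsubsection{Zero-temperature limits}
Weiss, Yanover, and Meltzer \cite{wym} obtained max-product fixed points that correspond to solutions of the MAP LP as limits of convex sum-product fixed points. As noted in \cite{tarlow}, this kind of argument also yields the existence of optimal fixed points for the ordinary algorithm on submodular models. It gives no finite procedure for computing them.

\section{The Splitting Algorithm}\label{sec:split}

For general weights, the splitting update need not be monotone. We can still construct a fixed point, by building the level sets of its beliefs one at a time. The construction resembles the sequences of linear programs used to compute the nucleolus and balanced outcomes of bargaining networks \cite{kt}.

Define
\[
w_\alpha=c_\alpha,\qquad w_i=c_i\Big(1-\sum_{\alpha\in\partial i}c_\alpha\Big),
\]
and let $wb$ be the vector with components $w_\nu b_\nu$. Write $\theta\sim\theta'$ if $\ip{\theta-\theta'}{\mu}$ is constant on $\LP$. The uniform point of $\LP$ is strictly positive, so the equality constraints define the affine hull of $\LP$. Hence $\theta\sim\theta'$ if and only if $\theta'$ equals $\theta^\lambda$ for some $\lambda$, up to a constant at each node.

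\begin{lemma}\label{lem:admiss}
Up to constants, $b$ is the vector of beliefs \eqref{eq:cbel} of some messages if and only if $wb\sim\theta$. The messages can be found from $b$ by solving a linear system.
\end{lemma}
\begin{IEEEproof}
For fixed $b$, the substitution $\lambda_{\alpha\to i}=c_\alpha c_i(m_{\alpha\to i}-b_i)$ is invertible. It turns the equations \eqref{eq:cbel} into $wb=\theta^\lambda$.
\end{IEEEproof}

\begin{theorem}\label{thm:split}
Suppose that $c_\alpha>0$ for all $\alpha$ and that $w_i+\sum_{\alpha\in\partial i}c_\alpha>0$ for all $i$. Then the splitting algorithm has a fixed point whose beliefs satisfy $\argmin b=S^*$. For rational potentials and weights, one can be computed exactly in polynomial time.
\end{theorem}

The second hypothesis is automatic when $c_i=1$. It also holds for the MPLP weights $c_i=1/2$ and $c_\alpha=1$.

\begin{IEEEproof}
For a family $S$, put $g^S=w\one_{\bar S}$. We first claim that if $S=\supp\mu$ for some $\mu\in\LP$ and $S$ omits an entry, then $\ip{g^S}{\mu'}>0$ for some $\mu'\in\LP$.

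Suppose that $a\notin S_i$ for some variable $i$. Obtain $\mu'$ from $\mu$ by overwriting coordinate $i$ with $a$ in $\mu_i$ and in each $\mu_\alpha$ with $\alpha\in\partial i$. Then $\mu'\in\LP$. It puts all of its mass outside $S$ at these nodes, and none at the other nodes. Hence $\ip{g^S}{\mu'}=w_i+\sum_{\alpha\in\partial i}c_\alpha>0$. If instead $S$ omits only entries of factors, then $g^S$ is nonnegative and nonzero, and the uniform point works. This proves the claim.

Let $\ell$ be the value of the MAP LP. Starting from $\theta^{(0)}=\theta$, we construct costs $\theta^{(j)}$ whose minimum over $\LP$ is $\ell$. Let $F_j$ be the optimal face for $\theta^{(j)}$, and let $S^j$ be the union of the supports of its points. Then $S^j$ is the support of some point of $F_j$. Because the only inequalities defining $\LP$ are nonnegativity constraints,
\[
F_j=\{\mu\in\LP:\supp\mu\subseteq S^j\}.
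\]
Stop if $F_j=\LP$. Otherwise put $g^j=g^{S^j}$ and
\[
\delta_j=\max\{\delta:\ip{\theta^{(j)}-\delta g^j}{\mu}\ge\ell\text{ for all }\mu\in\LP\},\qquad
\theta^{(j+1)}=\theta^{(j)}-\delta_jg^j .
\]
The number $\delta_j$ is the least value of $(\ip{\theta^{(j)}}{\mu}-\ell)/\ip{g^j}{\mu}$ over the vertices with $\ip{g^j}{\mu}>0$. Such vertices exist by the claim. None lies in $F_j$, because $g^j$ vanishes on $F_j$. Thus $0<\delta_j<\infty$. The new cost still has minimum $\ell$, and $F_{j+1}$ contains both $F_j$ and a vertex $\mu^j$ that attains $\delta_j$. Hence $S^{j+1}\supsetneq S^j$, and the process stops at an index $p$ no larger than the number of entries.

Set
\[
b=\sum_{j<p}\delta_j\one_{\bar S^j}.
\]
Then $\theta-wb=\theta^{(p)}\sim0$. The value of $b$ at an entry is $\delta_0+\dots+\delta_{j-1}$, where $S^j$ is the first family that contains the entry. Since every $S^j$ is arc consistent, $\min_{x_{\alpha\setminus i}}b_\alpha=b_i$. By Lemma \ref{lem:admiss}, $b$ comes from a fixed point. It vanishes exactly on $S^0=S^*$.

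Each $S^j$ can be found with one linear program per entry. By duality, $\delta_j$ is also the value of a linear program of polynomial size. It remains to bound the sizes of the numbers. The $\delta_j$ solve the triangular system
\[
\sum_{k\le j}\delta_k\ip{g^k}{\mu^j}=\ip{\theta}{\mu^j}-\ell,\qquad 0\le j<p.
\]
Its diagonal is nonzero, and its coefficients have polynomial size because the $\mu^j$ are vertices of $\LP$. By Cramer's rule, the $\delta_j$ have polynomial size.
\end{IEEEproof}

For all of these weights, then, the minimizers of the constructed beliefs are exactly the entries used by the best assignments on graph covers. These beliefs are locally decodable if and only if the MAP LP has a unique optimum and it is integral. Ruozzi and Tatikonda \cite[Sec.~VII-D]{rt} obtained an equivalence of this type for their convergent algorithm on pairwise binary models.

\section{Local Versus Global}\label{sec:lvg}

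The fixed points constructed so far have ties when the MAP LP is not tight. Other fixed points may be locally decodable even then, which is one reason for using weights that do not guarantee correctness \cite[Sec.~VIII]{rt}. We now show that such fixed points are hard to find.

In this section, every factor is an edge $e=\{i,j\}$, all degrees are at most $\Delta$, and the weights are $c_i=1$ and $c_e=c>0$.

\begin{theorem}\label{thm:dich}
Fix $\Delta\ge3$ and a rational $c>0$. Consider the problem of deciding whether the splitting algorithm has a fixed point with locally decodable beliefs.
\begin{enumerate}
\item If $c\le2/\Delta$, the problem is solvable in polynomial time, and every assignment decoded by a fixed point minimizes $f$. If $c<2/\Delta$, such a fixed point exists if and only if the MAP LP has a unique optimum and it is integral.
\item If $c>2/\Delta$, the problem is NP-complete, even for binary variables, and a decoded assignment need not minimize $f$.
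\end{enumerate}
\end{theorem}

For an assignment $x$, let $\one_{\bar x}$ be the indicator vector of the entries that $x$ does not use, and put $g^x=w\one_{\bar x}$. Given $\mu\in\LP$, let $p_i$ be the probability that variable $i$ differs from $x_i$. Let $q_e$ be the probability that exactly one endpoint of $e$ differs from $x$. At least one endpoint of $e=\{i,j\}$ differs with probability $(p_i+p_j+q_e)/2$, so
\begin{equation}\label{eq:g}
\ip{g^x}{\mu}=\sum_i\Big(1-\frac{cd_i}2\Big)p_i+\frac c2\sum_eq_e .
\end{equation}

\begin{lemma}\label{lem:suff}
If $x$ minimizes $\ip{\theta-\epsilon g^x}{\mu}$ over $\LP$ for some $\epsilon>0$, then some fixed point is locally decodable to $x$.
\end{lemma}
\begin{IEEEproof}
Apply Theorem \ref{thm:split} to $\theta-\epsilon g^x$. This gives min-consistent beliefs $b'\ge0$ that vanish at the entries of $x$. The vector $b=b'+\epsilon\one_{\bar x}$ is min-consistent, is locally decodable to $x$, and satisfies $wb\sim\theta$. Now apply Lemma \ref{lem:admiss}.
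\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:dich}]
Let $c\le2/\Delta$, so that every term of \eqref{eq:g} is nonnegative. We claim that some fixed point decodes to $x$ if and only if $x$ solves the MAP LP and $g^x$ vanishes on the optimal face.

If this condition holds, then Lemma \ref{lem:suff} applies for small $\epsilon$, because $\LP$ has finitely many vertices. Conversely, let $b$ be fixed-point beliefs that are locally decodable to $x$, normalized to have minimum zero. They vanish exactly at the entries of $x$, and $b_e\ge b_i$ for $i\in e$. Choose $\epsilon>0$ below all of their positive values. By Lemma \ref{lem:admiss},
\[
\ip{\theta}{\mu}-f(x)=\sum_i\Big(1-\frac{cd_i}2\Big)\ip{b_i}{\mu_i}+\frac c2\sum_{e=\{i,j\}}\ip{2b_e-b_i-b_j}{\mu_e}\ \ge\ \epsilon\ip{g^x}{\mu}\ \ge\ 0 .
\]
This proves the claim. If $c<2/\Delta$, then \eqref{eq:g} vanishes only at $\mu=x$, which gives the stated criterion.

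To test the condition, treat each connected component separately, and take an optimal $\mu$ with support $S^*$. Any valid $x$ lies in $S^*$ and has $q_e=0$ on every edge. For $e=\{i,j\}$, the value $x_j$ is then the only one paired with $x_i$ in $S^*_e$. So $x$ is determined by its value at one vertex, and each of the resulting candidates can be tested by linear programming.

Now let $c>2/\Delta$. On a $\Delta$-regular graph with binary variables, take $\theta=g^x$. Lemma \ref{lem:suff} gives a fixed point that decodes to $x$, while \eqref{eq:g} shows that the complement of $x$ has smaller cost.

For membership in NP, guess $x$ and, for each $(e,i,a)$, an entry that attains the minimum in \eqref{eq:upd} at $x_i=a$. The requirements on the messages are then linear equations and inequalities, some of them strict, and their feasibility can be checked in polynomial time. NP-hardness is proved in Appendix \ref{app:hard}.
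\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

Whether the min-sum algorithm converges depends on the parameterization of the objective function, and every finite model has a parameterization on which it does. One linear program provides it, and the resulting fixed point has the same guarantee of correctness as those of the convex algorithms. Exact fixed points are therefore easy to compute, for the min-sum algorithm and for its positive reweightings.

These results do not assert convergence from zero messages on the original potentials, which can fail. Nor do they extend the class of problems that the MAP LP solves exactly. Theorem \ref{thm:dich} shows that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time choice of initialization, schedule, or damping finds a locally decodable min-sum fixed point whenever one exists.

\appendices
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:compact}}\label{app:compact}

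\begin{IEEEproof}
Replace a message $m_{\alpha\to i}$ by
\[
m_{\alpha\to i}+\min_{x_{\alpha\setminus i}}\theta^m_\alpha=\min_{x_{\alpha\setminus i}}\Big[\psi_\alpha-\sum_{k\in\alpha\setminus i}m_{\alpha\to k}\Big].
\]
The term of $LB$ at $\alpha$ becomes zero, and the term at $i$ increases by at least the old term at $\alpha$. So $LB$ does not decrease. The new message inherits the modulus of continuity and the oscillation bound of $\psi_\alpha$. Do this once for every message, and then normalize each message to have minimum zero, which does not change $LB$. Any maximizing sequence is thereby made bounded and equicontinuous. Since $LB$ is continuous in the supremum norm, the Arzel\`a--Ascoli theorem gives a maximizer.

Let $m$ be any continuous maximizer. Let $M$ be the set of vectors $\mu$ in which each $\mu_\nu$ is a probability measure on the compact set $\argmin\theta^m_\nu$. As in Section \ref{sec:alg}, let $B\mu$ list the differences between $\mu_i$ and the marginals of $\mu_\alpha$. The one-sided derivative of $LB$ at $m$ in a continuous direction $h$ is $\min_{\mu\in M}\ip{h}{B\mu}$. The set $BM$ is convex and weak-$*$ compact. If it did not contain zero, the separation theorem would give a direction with positive derivative. Hence $B\mu=0$ for some $\mu\in M$. By compactness, the projection of $\supp\mu_\alpha$ is $\supp\mu_i$. Thus $\supp\mu$ is a witness, as in Theorem \ref{thm:start}.

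Lemma \ref{lem:box} holds with the same proof, so $R^t(0)$ is nondecreasing and bounded. It is also equicontinuous, because each message of $m+R(u)$ inherits the modulus of continuity of its potential. It therefore converges uniformly. The limit is a fixed point, since $R$ is Lipschitz in the supremum norm.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:pd}}\label{app:pd}

\begin{IEEEproof}
We combine the contraction inequality of He and Yuan \cite{hy} with Hoffman's bound \cite{hoffman}. The latter states that the distance to the solution set of a feasible linear system is at most a constant times the violation of that system.

Write $z=(\mu,\lambda)$, and let $z'$ be its image under \eqref{eq:pd}. Let $Z$ be the set of points with $z'=z$. These are the pairs with $B\mu=0$, $\theta^\lambda_i=0$, and each $\mu_\alpha$ a distribution on $\argmin\theta^\lambda_\alpha$. By duality, every such pair is optimal. The set $Z$ is nonempty: take any optimal pair and move each $\theta^\lambda_i$ into one neighboring factor.

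By the Cauchy--Schwarz inequality,
\[
\|B\mu\|^2\le2\sum_id_i\|\mu_i\|^2+2\sum_\alpha|\alpha||\X_\alpha|\|\mu_\alpha\|^2=\tfrac23\ip{\tau^{-1}\mu}{\mu}.
\]
Hence $\|z\|_Q^2=\ip{\tau^{-1}\mu}{\mu}-2\ip{\lambda}{B\mu}+\|\lambda\|^2$ is positive definite.

Let $\hat z=(\hat\mu,\hat\lambda)\in Z$. The defining property of the projection and the description of $Z$ give, respectively,
\[
\ip{\tau^{-1}(\mu-\mu')-\theta^\lambda}{\mu'-\hat\mu}\ge0,\qquad\ip{\theta^{\hat\lambda}}{\mu'-\hat\mu}\ge0 .
\]
Add these inequalities, and use $\theta^\lambda=\theta+B^{\mathsf T}\lambda$ and $\lambda-\lambda'-B(\mu-\mu')=-B(\mu'-\hat\mu)$. This gives
\[
\ip{z-z'}{z'-\hat z}_Q=\ip{\tau^{-1}(\mu-\mu')}{\mu'-\hat\mu}-\ip{\lambda-\hat\lambda}{B(\mu'-\hat\mu)}\ge0,
\]
and therefore
\begin{equation}\label{eq:fejer}
\|z'-\hat z\|_Q^2\le\|z-\hat z\|_Q^2-\|z-z'\|_Q^2 .
\end{equation}
In particular, the iterates stay in a compact ball.

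The map $z\mapsto z-z'$ is continuous, and it is affine on each of finitely many closed polyhedra that cover the space. On a polyhedron that meets $Z$, Hoffman's bound gives $\operatorname{dist}_Q(z,Z)\le H\|z-z'\|_Q$ for some $H>1$. On the intersection of the ball with any other polyhedron, $\|z-z'\|_Q$ is bounded away from zero, so the same bound holds after increasing $H$. Now \eqref{eq:fejer} yields
\[
\operatorname{dist}_Q(z',Z)^2\le(1-H^{-2})\operatorname{dist}_Q(z,Z)^2,\qquad\|z-z'\|_Q\le\operatorname{dist}_Q(z,Z).
\]
The step lengths decay geometrically, so the iterates converge geometrically to a point of $Z$.
\end{IEEEproof}

\subsection{Proof of NP-Hardness in Theorem \ref{thm:dich}}\label{app:hard}

\begin{IEEEproof}
We reduce from 3-SAT. Given a formula with $M\ge1$ clauses of three literals each, put
\[
\gamma=\frac{c\Delta}2-1>0,\qquad\epsilon=\frac1{5\max(1,c)}.
\]
Let $N$ be the least even integer with $N>\Delta$ and $\epsilon\gamma N\ge3M$, and put $J=2+\epsilon(c+\gamma N)$. All variables of the model take values in $\{0,1\}$.

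\emph{Construction.} For each Boolean variable $v$, build a gadget $U_v$ as follows. Take a connected $\Delta$-regular graph on $N$ vertices, for example a circulant graph. Subdivide one edge by a new vertex $v_0$, and attach a path $v_0,v_1,\dots,v_{3M}$. Each edge of $U_v$ charges a penalty when its endpoints disagree. The penalty is $J+2(3M-l)$ on the edge $\{v_{l-1},v_l\}$ and $J$ on all other edges.

For each clause, add a triangle with variables $z_1,z_2,z_3$ and cost
\begin{equation}\label{eq:tri}
\tfrac32z_1+\epsilon z_2+\epsilon z_3-z_1z_2-z_1z_3+z_2z_3 .
\end{equation}
If the $k$th literal of the clause involves $v$, join $z_k$ to one of $v_1,\dots,v_{3M}$, using each path vertex at most once. The joining edge costs $1$ if $z_k=1$ and the value of the path vertex makes the literal true. Otherwise it costs $0$. The model has polynomial size and maximum degree $\Delta$.

\emph{A locally decodable fixed point gives a satisfying assignment.} Let the beliefs $b$ decode to $x$, and normalize them to have minimum zero. Let $\beta_i>0$ be the value of $b_i$ at $1-x_i$. Let $\beta_{e,i}$ be the value of $b_e$ when only the endpoint $i$ is flipped, and let $\beta_e$ be its value when both endpoints are flipped. Min-consistency gives $\beta_{e,i}\ge\beta_i$ and $\beta_e\ge\beta_i$. By Lemma \ref{lem:admiss}, flipping variable $i$ alone changes $f$ by
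\begin{equation}\label{eq:flip}
h_i=\beta_i+c\sum_{e\in\partial i}(\beta_{e,i}-\beta_i)>0 .
\end{equation}
If $v_l$ disagreed with $v_{l-1}$, then flipping $v_l$ would decrease $f$ by at least $1$. So $x$ is constant on each path, and these constants define a truth assignment.

Suppose that some clause is false. Its three joining edges then cost nothing, whatever the values of $z_1,z_2,z_3$. If $z_2=z_3=1$, flipping $z_2$ decreases \eqref{eq:tri}. Otherwise, if $z_1=1$, flipping $z_1$ decreases it. If $z_1=0$ and one of $z_2,z_3$ equals $1$, flipping that variable decreases it. By \eqref{eq:flip}, we must have $z=0$. Label the vertices of this triangle $1,2,3$. Then $h_1=3/2$ and $h_2=h_3=\epsilon$.

Let $e=\{1,k\}$ with $k\in\{2,3\}$. By \eqref{eq:cbel}, $cb_e-\psi_e$ is a sum of functions of one variable, so $c(\beta_e-\beta_{e,1}-\beta_{e,k})=-1$. By \eqref{eq:flip},
\[
c\beta_{e,k}=c\beta_k+c(\beta_{e,k}-\beta_k)\le\max(1,c)\,h_k=\tfrac15 .
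\]
Therefore
\[
c(\beta_{e,1}-\beta_1)\ge c(\beta_{e,1}-\beta_e)=1-c\beta_{e,k}\ge\tfrac45 .
\]
Using both edges in \eqref{eq:flip} gives $h_1\ge8/5>3/2$, a contradiction.

\emph{A satisfying assignment gives a locally decodable fixed point.} Let $x$ equal the truth value of $v$ throughout $U_v$, and let it be zero on every triangle. Then $f(x)=0$. By Lemma \ref{lem:suff}, it is enough to prove that $\ip{\theta-\epsilon g^x}{\mu}\ge0$ for all $\mu\in\LP$.

Use the notation of \eqref{eq:g}. Let $P_v$ be the largest $p_i$ in $U_v$, let $Q_v$ be the sum of $q_e$ over the edges of $U_v$, and let $Y$ be the sum of $p_i$ over all triangle vertices. Since $|p_i-p_j|\le q_e$ for $e=\{i,j\}$ and $U_v$ is connected, $p_i\ge P_v-Q_v$ throughout $U_v$.

The edges of $U_v$ contribute at least $JQ_v$ to $\ip{\theta}{\mu}$. In each clause, choose a true literal, say the $k$th, with variable $v$. Its joining edge contributes at least $p_k-P_v$, and the other two joining edges contribute at least zero. For $j\in\{2,3\}$, the term $-z_1z_j$ contributes at least $-\min(p_1,p_j)$. For each of $k=1,2,3$,
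\[
p_k-\min(p_1,p_2)-\min(p_1,p_3)\ge-p_1 .
\]
The triangle and its joining edges thus contribute at least $\epsilon(p_1+p_2+p_3)-P_v$. Hence
\[
\ip{\theta}{\mu}\ge\epsilon Y+\sum_v(JQ_v-MP_v).
\]

In \eqref{eq:g}, apply $q_e\le p_i+p_j$ to every edge outside the gadgets $U_v$. The coefficient of $p_i$ becomes $1$ at a triangle vertex and $-\gamma$ at each of the $N$ original vertices of $U_v$. It is at most $1$ at each of the $3M+1$ path vertices. Therefore
\[
\ip{g^x}{\mu}\le Y+\sum_v\Big[\frac c2Q_v-\gamma N(P_v-Q_v)+(3M+1)P_v\Big].
\]
Combining the two bounds gives
\[
\ip{\theta-\epsilon g^x}{\mu}\ge\sum_v\Big[\Big(J-\frac{\epsilon c}2-\epsilon\gamma N\Big)Q_v+\big(\epsilon\gamma N-\epsilon(3M+1)-M\big)P_v\Big]\ge0,
\]
by the choice of $J$ and $N$ and because $\epsilon\le1/5$.
\end{IEEEproof}

\end{document}
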